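\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\I}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf MAP MODEL SELECTION IN GAUSSIAN REGRESSION WITH AN ARBITRARY DESIGN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study estimation of the mean vector in sparse Gaussian regression, taking as the benchmark the minimax risk of the given design. For every design we specify a prior on the model size whose MAP selector is within a universal factor of this risk at all sparsity levels. The factor tends to $16$ as the minimax risk grows, and no prior on the model size lowers this constant. We then show that another adaptive estimator attains the minimax risk of every design with asymptotic constant $1$. It also satisfies an oracle inequality with leading constant one whose remainder is asymptotically $4$ times the minimax risk, and $4$ is best possible. No conditions are imposed on the design or on the size of the coefficients.
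\end{abstract}

\section{Introduction}\label{sec:intr}

Suppose that we observe
\begin{equation}\label{eq:model}
y=\mu+\sigma\epsilon,\qquad \mu=X\beta,\qquad \epsilon\sim N(0,I_n),
\end{equation}
where $X$ is a fixed $n\times p$ matrix of rank $r$, $\beta\in\R^p$ is unknown and $\sigma$ is known. The goal is to estimate $\mu$ under quadratic loss when $\beta$ has few nonzero entries. For $k=0,\dots,r$ let $\Theta_k=\{X\beta:\|\beta\|_0\le k\}$ and define $R_k=R_k(X)$ by
\begin{equation}\label{eq:minimax}
\sigma^2R_k=\inf_{\tilde\mu}\sup_{\mu\in\Theta_k}E\|\tilde\mu-\mu\|^2 .
\end{equation}
Since $\Theta_k$ is a cone, $R_k$ does not depend on $\sigma$. One would like a single estimator whose maximal risk over $\Theta_k$ is close to $\sigma^2R_k$ for every $k$, whatever the design.

Abramovich \& Grinshtein (2010) proposed to put a prior on the model size and to select the maximum {\em a posteriori} (MAP) model. For suitable priors they bounded its risk over $\Theta_k$ by a multiple of
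\begin{equation}\label{eq:count}
\sigma^2\min\{k\ln(ep/k),\,r\}.
\end{equation}
Their minimax lower bound contains an extra factor, a ratio of sparse eigenvalues of $X'X$. It matches (\ref{eq:count}) for nearly-orthogonal designs, which force $p=O(n)$. For multicollinear designs they proved minimaxity only under their Assumptions (D) and (B), which restrict the design, the range of $k$ and $\|\beta\|_\infty$.

The rate (\ref{eq:count}) has remained the usual benchmark. It is optimal for the worst design and under sparse eigenvalue conditions (Raskutti, Wainwright \& Yu, 2011; Verzelen, 2012). Rigollet \& Tsybakov (2011) attained it in an oracle inequality with leading constant one, and Slope attains it under restricted eigenvalue conditions (Bellec, Lecu\'e \& Tsybakov, 2018). The recent bounds of Zhang, Liu \& Yang (2026) for correlated designs are also obtained by counting models. Exact constants are known for sparse orthogonal problems (Donoho {\em et al.}, 1992) and for isotropic Gaussian designs (Su \& Cand\`es, 2016; Guo {\em et al.}, 2024). For a given design, however, (\ref{eq:count}) can exceed the minimax risk by a factor of order $\ln p$ (Remark \ref{rem:example} below).

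A second line of work describes minimax rates by local metric entropy. The results of Neykov (2022) and Prasadan \& Neykov (2024) cover star-shaped sets, and thus give the order of $R_k$ for a known $k$. Entropy methods for model selection (Barron, Birg\'e \& Massart, 1999; Birg\'e, 2006) offer a route from there to adaptation up to constant factors. They do not identify the constants.

In this paper we compare risks with $R_k(X)$ itself and find the exact constants of the comparison. The following statements hold for every design and all $k$ simultaneously, with $o(1)$ tending to zero as $R_k\to\infty$, uniformly in $X$ and $k$.
\begin{enumerate}
\item A MAP selector has maximal risk at most $(16+o(1))\sigma^2R_k$ over $\Theta_k$, and at most $45\sigma^2R_k$ for all $k\ge1$.
\item A single estimator $\tilde\mu$ has maximal risk $(1+o(1))\sigma^2R_k$ over $\Theta_k$.
\item For every $\mu\in\R^n$, the risk of $\tilde\mu$ is at most ${\rm dist}^2(\mu,\Theta_k)+(4+o(1))\sigma^2R_k$.
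\end{enumerate}
We show that $16$ cannot be lowered by any prior on the model size, and that $4$ cannot be lowered by any estimator. We also find the optimal trade-off between the two constants in the last bound.

The proofs rest on two inequalities for the Bayes risk as a function of the signal-to-noise ratio. The first (Lemma \ref{lem:width}) bounds the covariance of a random vector with Gaussian noise by the area under its Bayes risk curve. Zadik (2026) showed that this area is at most twice the Gaussian width and used it to prove the majorizing measure theorem; see also Pathak \& Zhivotovskiy (2026). Liu (2025, 2026) gave two-sided bounds on such covariances through rate-distortion integrals. These works yield our inequality up to a universal factor, and the point here is that the factor is one. The second (Lemma \ref{lem:lip}) shows that a reparametrization of the curve is $1$-Lipschitz in the quadratic Wasserstein distance. Earlier Wasserstein continuity bounds, such as those of Polyanskiy \& Wu (2016), concern entropy at a fixed noise level.

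Section \ref{sec:MAP} defines the selector and Section \ref{sec:oracle} gives its oracle inequality. Section \ref{sec:bounds} bounds $R_k$ by explicit quantities. The results on adaptive minimaxity and on optimality of the constants are in Section \ref{sec:adapt}. Computation is discussed in Section \ref{sec:comp}, and Section \ref{sec:disc} concludes. The Appendix contains the proofs.

\section{MAP model selection procedure}\label{sec:MAP}

We use the hierarchical prior of Abramovich \& Grinshtein (2010), stated so that the columns of $X$ may have arbitrary linear dependencies. A model of size $k$ is a $k$-dimensional subspace $M$ spanned by columns of $X$, and $P_M$ is the orthogonal projection onto it. There are $N_k\le\binom pk$ such models and their union is $\Theta_k$.

Draw $k\in\{0,\dots,r\}$ from a prior $\pi$, then $M$ uniformly among the models of size $k$, and then $\mu\sim N(0,\gamma\sigma^2P_M)$ for a fixed $\gamma>0$, which is Zellner's $g$-prior. The posterior probability of $M$ is proportional to
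$$
\pi(k)N_k^{-1}(1+\gamma)^{-k/2}\exp\left\{\frac{\gamma}{1+\gamma}\,\frac{\|P_My\|^2}{2\sigma^2}\right\}.
$$
Let $\hat\mu_k$ be the best subset fit of size $k$, that is, a point of $\Theta_k$ nearest to $y$. The least squares fit in the MAP model is $\hat\mu=\hat\mu_{\hat k}$, where $\hat k$ minimizes
\begin{equation}\label{eq:pls}
\|y-\hat\mu_k\|^2+Pen(k),\qquad
Pen(k)=2\sigma^2(1+1/\gamma)\ln\{N_k\pi(k)^{-1}(1+\gamma)^{k/2}\}.
\end{equation}
Ties are broken by any measurable rule.

We let the prior depend on the design. Put $\ell_k=\ln\{(k+1)(k+2)\}$, so that $\sum_ke^{-\ell_k}\le1$. Fix $a>1$ and numbers $\Lambda_k\ge R_k+\ell_k$, and set
\begin{equation}\label{eq:prior}
\pi(k)\propto N_k(1+\gamma)^{k/2}\exp\left\{-\frac{2a\gamma}{1+\gamma}\Lambda_k\right\}.
\end{equation}
Then $Pen(k)=4a\sigma^2\Lambda_k$, up to an additive constant that does not affect $\hat k$. Thus a model is charged for the statistical difficulty of its size class, and the number of models in that class cancels.

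\section{Oracle inequality}\label{sec:oracle}

Let $d_k(\mu)$ be the Euclidean distance from $\mu$ to $\Theta_k$. The bounds in this section allow any mean vector, inside or outside the column span of $X$.

\begin{theorem}[oracle inequality]\label{th:oracle}
For every design and every $\mu\in\R^n$, the MAP estimator with the prior (\ref{eq:prior}) satisfies
\begin{equation}\label{eq:oracle}
E\|\hat\mu-\mu\|^2\le\frac{a}{a-1}\min_{0\le k\le r}\left\{d_k^2(\mu)+4a\sigma^2\Lambda_k\right\}.
\end{equation}
Moreover, for each fixed $k$,
\begin{equation}\label{eq:bss}
E\|\hat\mu_k-\mu\|^2\le2d_k^2(\mu)+16\sigma^2R_k .
\end{equation}
\end{theorem}

By (\ref{eq:bss}), best subset selection of a known size is within a factor $16$ of the minimax risk for every design. Inequality (\ref{eq:oracle}) has the form of the bounds of Birg\'e \& Massart (2001) and Abramovich \& Grinshtein (2010), but allows the minimax risk in place of the counting penalty.

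\section{Risk bounds for sparse settings}\label{sec:bounds}

We next relate $R_k$ to Gaussian averages that involve no optimization over estimators. Define
$$
W_k=E\max_{\dim M=k}\|P_M\epsilon\|^2,\qquad
G_k=\sup_{\theta\in\Theta_k}E\max_{u\in\Theta_k}\left\{2\ip{\epsilon}{u-\theta}-\tfrac12\|u-\theta\|^2\right\},
$$
where the first maximum is over models, and put $W_k=W_r$ for $k>r$.

\begin{theorem}\label{th:bounds}
For every design and $1\le k\le r$,
\begin{equation}\label{eq:sandwich}
\tfrac14W_k\le\tfrac18G_k\le R_k\le2G_k\le4W_{2k}
\end{equation}
and
\begin{equation}\label{eq:worst}
k\le R_k\le\min\left\{r,\ \Big(\sqrt k+\sqrt{2\ln\tbinom pk}\Big)^2\right\}.
\end{equation}
\end{theorem}

So $G_k$ determines $R_k$ within a factor $16$. By (\ref{eq:worst}), $\sigma^2R_k$ never exceeds a multiple of (\ref{eq:count}). It can be much smaller.

\begin{remark}\label{rem:example}\rm
Take the $p\times p$ design of full rank with columns $e_0$ and $e_0+\eta2^{-j}e_j$, $j=1,\dots,p-1$, where $e_0,\dots,e_{p-1}$ are orthonormal. For small $\eta>0$, Lemma \ref{lem:design} bounds $R_1$ by a universal constant. On the other hand, $R_2\ge W_2/4\ge\frac14E\max_{j\ge1}\epsilon_j^2$, which is of order $\ln p$.

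The geometric prior recommended by Abramovich \& Grinshtein (2010) is not rate-optimal for this design. It gives $Pen(k)-Pen(0)\ge2\sigma^2\ln p$ for all $k\ge1$, so either $\hat\mu=0$ or $\|\hat\mu\|^2\ge2\sigma^2\ln p$. If $\mu\in\Theta_1$ and $\|\mu\|^2=\frac12\sigma^2\ln p$, the loss is at least $\frac12\sigma^2\ln p$ in both cases.
\end{remark}

\section{Adaptive minimaxity}\label{sec:adapt}

\subsection{MAP selectors}

Since $\ell_k\le k\ln6$ and $k\le R_k$, Theorem \ref{th:oracle} gives the following result.

\begin{corollary}\label{cor:map}
Take $a=2$ and $\Lambda_k=R_k+\ell_k$ in (\ref{eq:prior}). Then, for every design and all $1\le k\le r$,
$$
\sup_{\mu\in\Theta_k}E\|\hat\mu-\mu\|^2\le\sigma^2\min\{16R_k+32\ln(R_k+2),\ 45R_k\}.
$$
\end{corollary}

This is a finite-sample statement over the whole of $\Theta_k$. It needs neither near-orthogonality nor Assumptions (D) and (B). It is natural to ask whether a better prior could bring the factor down to one. The next theorem shows that it cannot be lowered from $16$ at all.

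\begin{theorem}\label{th:sixteen}
For any $c<16$ and $R>0$ there exist a design with $R_1\ge R$ and a vector $\mu\in\Theta_1$ such that
$$
E\min_{0\le k\le r}\|\hat\mu_k-\mu\|^2\ge c\,\sigma^2R_1 .
$$
\end{theorem}

The minimum is inside the expectation. Hence the bound applies to every rule for choosing the size of a best subset fit, and in particular to the MAP selector for any $\pi$ and $\gamma$, even when these depend on $X$ and $y$. It also shows that the constant $16$ in (\ref{eq:bss}) is optimal.

\subsection{General estimators}

The factor $16$ disappears once the estimator need not be a best subset fit. For $0<\delta\le1$ define
\begin{equation}\label{eq:psi}
\psi(\delta)=2+\frac2\delta+2\Big(\frac1{\delta^2}-1\Big)\ln(1-\delta)=1+\sum_{j\ge1}\frac{4\delta^j}{j(j+2)},
\end{equation}
the value at $\delta=1$ being given by the series. This function increases from $\psi(0+)=1$ to $\psi(1)=4$. Write $T_k=R_k+2$.

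\begin{theorem}\label{th:sharp}
There is a universal constant $C_0$ with the following property. For every design there is an estimator $\tilde\mu$ such that, for all $\mu\in\R^n$, $0\le k\le r$ and $0<\delta\le1$,
\begin{equation}\label{eq:sharp}
E\|\tilde\mu-\mu\|^2\le\delta^{-2}d_k^2(\mu)+\sigma^2\left\{\psi(\delta)R_k+C_0\sqrt{T_k\ln T_k}\right\}.
\end{equation}
\end{theorem}

The estimator depends on neither $k$ nor $\delta$. Letting $\delta\to0$ for $\mu\in\Theta_k$, or taking $\delta=1$, gives the two ends of the range.

\begin{corollary}\label{cor:sharp}
For every design and all $0\le k\le r$,
\begin{align*}
\sup_{\mu\in\Theta_k}E\|\tilde\mu-\mu\|^2&\le\sigma^2\big\{R_k+C_0\sqrt{T_k\ln T_k}\big\},\\
\sup_{\mu\in\R^n}\big\{E\|\tilde\mu-\mu\|^2-d_k^2(\mu)\big\}&\le\sigma^2\big\{4R_k+C_0\sqrt{T_k\ln T_k}\big\}.
\end{align*}
\end{corollary}

The first bound says that not knowing the sparsity costs nothing to first order, for any design, as soon as $R_k\to\infty$. Together with (\ref{eq:worst}) it gives risk at most $(2+o(1))\sigma^2k\ln(p/k)$ as $p/k\to\infty$, uniformly over designs. This is the exact risk in the orthogonal case. The second bound replaces the remainder (\ref{eq:count}) in the sparsity oracle inequality of Rigollet \& Tsybakov (2011) by one that has the optimal order for each design.

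One might hope to have constant one in front of both $d_k^2(\mu)$ and $\sigma^2R_k$. This is impossible, and every point of the curve $\psi$ is optimal.

\begin{theorem}\label{th:psi}
For any $0<\delta\le1$, $c<\psi(\delta)$ and $R>0$ there is a design with $R_1\ge R$ such that, for every estimator $\tilde\mu$, some $\mu=X\beta$ satisfies
$$
E\|\tilde\mu-\mu\|^2\ge\delta^{-2}d_1^2(\mu)+c\,\sigma^2R_1 .
$$
\end{theorem}

\section{Computational aspects}\label{sec:comp}

Minimizing (\ref{eq:pls}) requires a combinatorial search, and we do not claim a polynomial-time algorithm. The prior of Corollary \ref{cor:map} also involves the numbers $R_k$. By Theorem \ref{th:bounds} one may use $\Lambda_k=2G_k+\ell_k$ instead, which preserves adaptive minimaxity up to a larger universal factor.

The numbers $R_k$ can be avoided altogether by the sample cloning device (Nemirovski, 2000). Generate an independent $\xi\sim N(0,I_n)$. The vectors $y^\pm=y\pm\sigma\xi$ are independent, with mean $\mu$ and covariance $2\sigma^2I_n$. Compute the best subset fits $\hat\mu_k^+$ from $y^+$, and let $\check k$ minimize $\|y^--\hat\mu^+_k\|^2+16\sigma^2\ell_k$. We check after the proof of Theorem \ref{th:oracle} that
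\begin{equation}\label{eq:clone}
\sup_{\mu\in\Theta_k}E\|\hat\mu^+_{\check k}-\mu\|^2\le\sigma^2(64R_k+32\ell_k)
\end{equation}
for every design and all $k$. This rule needs only the best subset path.

In contrast, the estimator of Theorem \ref{th:sharp} is obtained from the minimax theorem, and we have no explicit formula for it.

\section{Concluding remarks}\label{sec:disc}

Multicollinearity is no obstacle to adaptive minimaxity of MAP selection, provided that the prior is calibrated to the design. The worst-case price of using a best subset fit is asymptotically a factor of exactly $16$. Among all estimators, adaptation to sparsity is asymptotically free, while an oracle inequality with leading constant one costs a factor of exactly $4$ in the worst case.

The constants $16$ and $\psi(\delta)$ are optimal over the class of all designs, and particular designs may admit smaller ones. Theorem \ref{th:sixteen} does not cover priors that give different weights to models of the same size. We have assumed that $\sigma$ is known, and we do not claim that the lower-order terms are optimal.

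\section{Appendix}

By rescaling we take $\sigma=1$. The letter $C$ stands for a universal constant whose value may change. We write $H$ for entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\var$ for the trace of a covariance matrix. A random vector is called {\em simple} if it takes finitely many values.

\subsection{Preliminaries}

Let $U$ be square integrable, let $B$ be an independent standard Brownian motion in $\R^n$, and set
$$
Y_t=tU+B_t,\qquad m_U(t)=E\var(U\mid Y_t),\qquad I_U(t)=I(U;Y_t).
$$
Thus $m_U(t)$ is the Bayes risk at noise variance $1/t$, and $Y_t$ is sufficient for the path up to time $t$. The function $m_U$ is nonincreasing and $m_{cU}(t)=c^2m_U(c^2t)$. We use the following published facts.
\begin{description}
\item[(F1)] $I_U'(t)=m_U(t)/2$ (Guo, Shamai \& Verd\'u, 2005). We also apply this conditionally on variables that are, jointly with $U$, independent of $B$.
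\item[(F2)] For simple $U$, $m_U'(t)=-E\,{\rm tr}\{{\rm Cov}(U\mid Y_t)^2\}$ (Payar\'o \& Palomar, 2009). In particular $m_U'<0$ unless $U$ is constant.
\item[(F3)] A density proportional to $\exp\{-f(x)-c\|x\|^2/2\}$, with $f$ convex and $c>0$, has covariance matrix at most $c^{-1}I_n$ (Brascamp \& Lieb, 1976).
\end{description}

Let $K$ be a label with finitely many values, with $(U,K)$ independent of $B$, and put $m_{U|K}(t)=E\var(U\mid Y_t,K)$. Since $I(U;Y_t)-I(U;Y_t\mid K)=I(K;Y_t)\le H(K)$, (F1) gives
\begin{equation}\label{eq:label}
m_U\ge m_{U|K},\qquad\int_0^\infty\{m_U(t)-m_{U|K}(t)\}\,dt\le2H(K).
\end{equation}
Averaging over $[s,t]$ and using monotonicity, we get
\begin{equation}\label{eq:mix}
m_U(t)\le m_{U|K}(s)+\frac{2H(K)}{t-s},\qquad0<s<t.
\end{equation}
Averaging risks over the noise level in this way is familiar from predictive density estimation (George, Liang \& Xu, 2006).

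For a nonempty $S\subset\R^n$ define
$$
\rho(S)=\sup\{t\,m_U(t):\ t>0,\ U\mbox{ simple with values in }S\}.
$$
Note that $\rho(cS)=\rho(S)$ for $c\ne0$, and that $\rho$ vanishes on singletons. We need a standard form of the minimax theorem.

\begin{lemma}\label{lem:minimax}
Let $0\in S\subset\R^n$ and $b:S\to[0,\infty)$. If $m_U(1)\le Eb(U)$ for all simple $U$ with values in $S$, then some estimator has risk at most $b(\mu)$ at every $\mu\in S$. Consequently $\rho(\Theta_k)=R_k$.
\end{lemma}

\begin{proof}
For $\mu\in S$ and $\eta>0$, let ${\cal E}(\mu,\eta)$ be the set of $f\in L^2(N(0,I_n);\R^n)$ with $E\|f(\mu+\epsilon)-\mu\|^2\le b(\mu)+\eta$. It is convex, and closed by Fatou's lemma, hence weakly closed. The set ${\cal E}(0,1)$ is bounded, hence weakly compact.

Fix a finite $S_0\subset S$ and $\eta>0$. The vectors in $\R^{S_0}$ that dominate the risk vector of a bounded estimator form a convex set. If it missed $\{x:x_\mu<b(\mu)+\eta,\ \mu\in S_0\}$, a separating hyperplane would give a prior on $S_0$ with Bayes risk at least $Eb(U)+\eta$, contrary to the hypothesis. So the sets ${\cal E}(\mu,\eta)$ have the finite intersection property, and they have a common point.

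Taking $b\equiv\rho(\Theta_k)$ gives $R_k\le\rho(\Theta_k)$. Conversely, if $U\in\Theta_k$, then $\sqrt t\,U\in\Theta_k$ and $t\,m_U(t)=m_{\sqrt tU}(1)\le R_k$.
\end{proof}

\subsection{Two inequalities for the Bayes risk}

\begin{lemma}\label{lem:width}
If a simple $U$ has an arbitrary joint distribution with $\epsilon\sim N(0,I_n)$, then
$$
E\ip{\epsilon}{U}\le\int_0^\infty m_U(s^2)\,ds .
$$
\end{lemma}

The proof studies the entropic optimal transport problem considered by Liu (2026). Its second step observes $\epsilon$ gradually, as in stochastic localization (Eldan, 2013). The principle that a contraction cannot increase information in Gaussian noise is due to Aishwarya \& Li (2024); we need only an infinitesimal form of it, which we prove.

\begin{proof}
{\sc Step 1.} Let $U$ take the values $u_j$ with probabilities $\nu_j>0$. For $\alpha>0$ put
$$
f_g(x)=\ln\sum_j\nu_je^{\alpha\ip{x}{u_j}-g_j},\qquad
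\Phi(\alpha)=\min_g\Big\{Ef_g(\epsilon)+\sum_j\nu_jg_j\Big\}.
$$
The objective is unchanged when a constant is added to all $g_j$. If $\min_jg_j=0$, it is at least $\min_j\ln\nu_j+\sum_j\nu_jg_j$. So the minimum is attained. For a minimizer $g$, write $f=f_g$ and define $V_\alpha$ by
$$
P(V_\alpha=u_j\mid\epsilon)=\nu_j\exp\{\alpha\ip{\epsilon}{u_j}-g_j-f(\epsilon)\}.
$$
The first-order conditions say that $V_\alpha$ has law $\nu$. By the Gibbs variational principle, every $V$ with law $\nu$ satisfies
\begin{equation}\label{eq:gibbs}
\alpha E\ip{\epsilon}{V}-I(\epsilon;V)\le\Phi(\alpha),
\end{equation}
with equality for $V_\alpha$. Hence $\Phi$ is convex, $\Phi'(\alpha)=E\ip{\epsilon}{V_\alpha}$ almost everywhere, and
$$
\{\Phi(\alpha)/\alpha\}'=I(\epsilon;V_\alpha)/\alpha^2\quad\mbox{a.e.}
$$
An independent $V$ in (\ref{eq:gibbs}) shows that $\Phi\ge0$. Taking $g=0$ and using Jensen's inequality shows that $\Phi(\alpha)=O(\alpha^2)$ as $\alpha\to0$. Also, (\ref{eq:gibbs}) gives $E\ip{\epsilon}{U}\le\{\Phi(\alpha)+H(U)\}/\alpha$. Letting $\alpha\to\infty$, we obtain
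\begin{equation}\label{eq:step1}
E\ip{\epsilon}{U}\le\int_0^\infty I(\epsilon;V_\alpha)\,\alpha^{-2}\,d\alpha .
\end{equation}

{\sc Step 2.} We show that $I(\epsilon;V_\alpha)\le I_U(\alpha^2)$. Write $V=V_\alpha$. Let $B,B'$ be independent Brownian motions, independent of $(\epsilon,V)$, and set
$$
\xi_t=t\epsilon+B'_t,\qquad Y_s=sV+B_s,\qquad\Gamma(t,s)=I(V;\xi_t,Y_s).
$$
Given $V$ and $\xi_t$, the density of $\epsilon$ at $x$ is proportional to
$$
\exp\{\ip{x}{w}-f(x)-(1+t)\|x\|^2/2\},\qquad w=\alpha V+\xi_t .
$$
Let $b_t(w)$ be its mean. The Jacobian of $b_t$ is the covariance matrix of this density. As $f$ is convex, (F3) shows that $b_t$ is $(1+t)^{-1}$-Lipschitz.

By (F1), $2\partial_s\Gamma=E\var(V\mid\xi_t,Y_s)$. The chain rule for information gives
$$
\Gamma(t,s)=I(V;Y_s)+I(\epsilon;\xi_t\mid Y_s)-I(\epsilon;\xi_t\mid V).
$$
Apply (F1) to the last two terms, and then the law of total variance:
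\begin{align*}
2\partial_t\Gamma&=E\var(\epsilon\mid\xi_t,Y_s)-E\var(\epsilon\mid\xi_t,V)\\
&=E\var\{b_t(\alpha V+\xi_t)\mid\xi_t,Y_s\}\ \le\ \frac{\alpha^2}{(1+t)^2}\,2\partial_s\Gamma .
\end{align*}
The inequality holds because a variance is half the mean squared distance between two independent copies. Both partial derivatives are continuous, by dominated convergence. Therefore $\Gamma(t,\alpha^2/(1+t))$ is nonincreasing in $t$, and
$$
I(V;\xi_t)\le\Gamma\big(t,\alpha^2/(1+t)\big)\le\Gamma(0,\alpha^2)=I_U(\alpha^2).
$$
Since $\xi_t/t\to\epsilon$ and $V$ is simple, martingale convergence gives $I(V;\xi_t)\to I(V;\epsilon)$ as $t\to\infty$. This proves the claim.

Finally, $I_U(\alpha^2)=\int_0^\alpha s\,m_U(s^2)\,ds$ by (F1). Substitute this into (\ref{eq:step1}) and exchange the integrals.
\end{proof}

We shall use Lemma \ref{lem:width} in the following form. Let $S_0,\dots,S_r$ be nonempty sets, let $(\epsilon,U,K)$ have any joint distribution with $\epsilon\sim N(0,I_n)$, $U\in S_K$ and $E\|U\|^2<\infty$, and let $\theta\in\R^n$. Then
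\begin{equation}\label{eq:key}
E\ip{\epsilon}{U}\le2\sqrt{E\|U-\theta\|^2\,\{E\rho(S_K)+H(K)\}} .
\end{equation}
To see this, approximate $U$ in $L^2$ by simple vectors with values in $S_K$, so that we may assume it is simple. We have $m_U(t)\le E\|U-\theta\|^2$ and $m_{U|K}(t)\le E\rho(S_K)/t$. For any $s_0>0$, (\ref{eq:label}) gives
\begin{align*}
\int_0^\infty m_U(s^2)\,ds&\le s_0E\|U-\theta\|^2+\int_{s_0^2}^\infty\frac{m_U(t)}{2\sqrt t}\,dt\\
&\le s_0E\|U-\theta\|^2+\frac{E\rho(S_K)+H(K)}{s_0}.
\end{align*}
Minimizing over $s_0$ yields (\ref{eq:key}).

For the second inequality, let $U$ be simple and put $F_U(t)=2I_U(t)-t\,m_U(t)$. Then $F_U(0)=0$ and $F_U'(t)=-t\,m_U'(t)$. By (F2), $F_U$ is strictly increasing unless $U$ is constant, in which case it vanishes. For $h>0$ define $z_U(h)=t^{-1/2}$ if $F_U(t)=h$ has a solution $t$, and $z_U(h)=0$ otherwise. Substituting $h=F_U(s)$ and using $m_U(\infty)=0$, we find
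\begin{equation}\label{eq:spec}
m_U(t)=\int_0^\infty z_U^2(h)\,\I\{z_U(h)\le t^{-1/2}\}\,dh .
\end{equation}
The function $z_U$ behaves like the sequence of singular values of a matrix, and the next lemma is an analogue of the Hoffman--Wielandt inequality.

\begin{lemma}\label{lem:lip}
For any jointly distributed simple $U$ and $V$,
$$
\int_0^\infty\{z_U(h)-z_V(h)\}^2\,dh\le E\|U-V\|^2 .
$$
\end{lemma}

\begin{proof}
Let $\Delta=U-V$, $U_\tau=V+\tau\Delta$ and $Y_t=tU_\tau+B_t$. Write $I,m,F,z$ for the functions attached to $U_\tau$, and set
$$
c(\tau,t)=E\ip{U_\tau-E(U_\tau\mid Y_t)}{\Delta},\qquad v(\tau,t)=E\var(\Delta\mid Y_t).
$$
The functions $I,m,F,c,v$ are smooth in $(\tau,t)$ for $t>0$. Indeed, they are Gaussian integrals of smooth functions with polynomially bounded derivatives.

Up to a term free of $\tau$, $I$ is the differential entropy $-E\ln p(Y_t)$, where $p$ is the density of $Y_t$. We have $\nabla\ln p(Y_t)=E(U_\tau\mid Y_t)-Y_t/t$ and $E(\partial_\tau\ln p)(Y_t)=0$. Hence
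$$
\partial_\tau I=-E\ip{\nabla\ln p(Y_t)}{t\Delta}=t\,c,
$$
which is a form of the gradient formula of Palomar \& Verd\'u (2006). Since $F=2I-2t\,\partial_tI$, it follows that
\begin{equation}\label{eq:partials}
\partial_\tau F=-2t^2\partial_tc,\qquad\partial_tF=-t\,\partial_tm .
\end{equation}

For fixed $\tau$, both $E(U_\tau\mid Y_t)$ and $E(\Delta\mid Y_t)$ are martingales in $t$. Over any time interval, the decreases of $m$, $v$ and $c$ are respectively the mean squared norms of the two martingale increments and their mean inner product. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:cs}
(\partial_tc)^2\le(-\partial_tm)(-\partial_tv).
\end{equation}

Where $z(\tau,h)=t^{-1/2}>0$, the implicit function theorem and (\ref{eq:partials}) show that $z$ is smooth and $\partial_\tau z=t^{-1/2}\partial_tc/\partial_tm$. If $U_\tau$ is not constant, the substitution $h=F(\tau,t)$ and (\ref{eq:cs}) give
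\begin{equation}\label{eq:speed}
\int_{\{h:\,z>0\}}(\partial_\tau z)^2\,dh=\int_0^\infty\frac{(\partial_tc)^2}{-\partial_tm}\,dt\le\int_0^\infty(-\partial_tv)\,dt\le E\|\Delta\|^2 .
\end{equation}
If $U_\tau$ is constant, the left side is zero.

The function $z(\cdot,h)$ is also continuous at its zeros. If $z(\tau_0,h)=0$, then $F(\tau_0,t)<h$ for every $t$. For each $t$ this persists when $\tau$ is near $\tau_0$, and then $z(\tau,h)<t^{-1/2}$. Consequently,
$$
\{z(1,h)-z(0,h)\}^2\le\int_0^1(\partial_\tau z)^2\,\I\{z>0\}\,d\tau .
$$
Integrate over $h$ and apply (\ref{eq:speed}).
\end{proof}

\begin{lemma}\label{lem:pert}
If $U,V$ are simple and $V$ takes values in $S$, then for all $t>0$ and $0<\delta\le1$,
$$
m_U(t)\le\delta^{-2}E\|U-V\|^2+\psi(\delta)\rho(S)/t .
$$
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. For $z\ge0$ let
\begin{equation}\label{eq:phi}
\varphi(z)=\max_{0\le x\le1}\{x^2-\delta^{-2}(x-z)^2\}_+=
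\begin{cases}
z^2/(1-\delta^2),&0\le z<1-\delta^2,\\
1-\delta^{-2}(1-z)^2,&1-\delta^2\le z\le1+\delta,\\
0,&z>1+\delta .
\end{cases}
\end{equation}
Direct integration gives $2\int_0^\infty\varphi(z)z^{-1}dz=\psi(\delta)$. For all $x,z\ge0$ we have $x^2\I\{x\le1\}\le\delta^{-2}(x-z)^2+\varphi(z)$. By (\ref{eq:spec}) and Lemma \ref{lem:lip},
$$
m_U(1)\le\delta^{-2}E\|U-V\|^2+\int_0^\infty\varphi(z_V(h))\,dh .
$$
The ratio $\varphi(z)/z^2=\max_{0\le x\le1/z}\{x^2-\delta^{-2}(x-1)^2\}_+$ is continuous, nonincreasing and eventually zero. It therefore equals $\omega([z,\infty))$ for a positive measure $\omega$ on $(0,\infty)$. By (\ref{eq:spec}) and Tonelli's theorem,
\begin{align*}
\int_0^\infty\varphi(z_V(h))\,dh&=\int m_V(s^{-2})\,\omega(ds)\le\rho(S)\int s^2\,\omega(ds)\\
&=2\rho(S)\int_0^\infty\frac{\varphi(z)}z\,dz=\psi(\delta)\rho(S).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{th:oracle}}

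We prove a more general statement. Let $S_k$ be finitely many nonempty closed sets and let $\Lambda_k\ge\rho(S_k)+l_k$, where $\sum_ke^{-l_k}\le1$. Let $(\hat k,\hat\mu)$ minimize $\|y-u\|^2+4a\Lambda_k$ over $k$ and $u\in S_k$. For any $k$ and $\theta\in S_k$, comparing the values of the criterion gives
$$
\|\hat\mu-\mu\|^2\le\|\theta-\mu\|^2+2\ip{\epsilon}{\hat\mu-\theta}+4a\Lambda_k-4a\Lambda_{\hat k}.
$$
The same comparison shows that $x=E\|\hat\mu-\mu\|^2$ is finite. Put $\bar\Lambda=E\Lambda_{\hat k}$. Since $H(\hat k)\le El_{\hat k}$, (\ref{eq:key}) yields
$$
2E\ip{\epsilon}{\hat\mu-\theta}\le4\sqrt{x\bar\Lambda}\le x/a+4a\bar\Lambda .
$$
Hence
\begin{equation}\label{eq:general}
(1-1/a)\,E\|\hat\mu-\mu\|^2\le\|\theta-\mu\|^2+4a\Lambda_k .
\end{equation}
Taking $S_k=\Theta_k$ and $l_k=\ell_k$, and using Lemma \ref{lem:minimax}, gives (\ref{eq:oracle}). Taking the single set $\Theta_k$ with $l_k=0$ and $a=2$ gives (\ref{eq:bss}). \hfill$\Box$

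\medskip
To obtain (\ref{eq:clone}), condition on $y^+$ and apply (\ref{eq:general}) to the singletons $\{\hat\mu_k^+\}$, with $a=2$ and noise variance $2$. The conditional risk is at most $2\|\hat\mu_k^+-\mu\|^2+32\ell_k$. For $\mu\in\Theta_k$, (\ref{eq:bss}) gives $E\|\hat\mu^+_k-\mu\|^2\le32R_k$.

\subsection{Proof of Theorem \ref{th:bounds}}

The maximum of $2\ip{\epsilon}{u}-\frac12\|u\|^2$ over a subspace $M$ is $2\|P_M\epsilon\|^2$. Taking $\theta=0$ in the definition of $G_k$ gives $G_k\ge2W_k$. The inclusion $\Theta_k-\Theta_k\subset\Theta_{\min(2k,r)}$ gives $G_k\le2W_{2k}$.

Fix $\theta\in\Theta_k$, let $U$ be the maximizer in the definition of $G_k$, and put $x=E\|U-\theta\|^2$. By (\ref{eq:key}) with a single set, the expected maximum is at most $4\sqrt{xR_k}-x/2\le8R_k$. Conversely, if $\mu\in\Theta_k$, then $\|\hat\mu_k-\mu\|^2\le2\ip{\epsilon}{\hat\mu_k-\mu}$. Subtracting $\frac12\|\hat\mu_k-\mu\|^2$ from both sides and taking expectations shows that the risk of $\hat\mu_k$ is at most $2G_k$. This proves (\ref{eq:sandwich}).

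The minimax risk over a subspace equals its dimension, so $k\le R_k\le r$. Finally, let $U\in\Theta_k$ be simple and let $K$ label a model of size $k$ that contains $U$. By (\ref{eq:mix}), $m_U(1)\le k/s+2\ln N_k/(1-s)$ for $0<s<1$. The infimum over $s$ is $(\sqrt k+\sqrt{2\ln N_k})^2$, and Lemma \ref{lem:minimax} gives (\ref{eq:worst}). \hfill$\Box$

\subsection{Proof of Theorem \ref{th:sixteen}}

We first construct the designs, which will also serve for Theorem \ref{th:psi}. Fix $0<q<1$, $z_0>0$ and positive integers $N,D,J$. Put $z_i=z_0q^i$ for $0\le i<N$, and $L=2\ln(2D)$. Let ${\cal A}\subset(\R^D)^N$ consist of all vectors whose $i$-th block is $\pm z_i\sqrt L$ times a standard basis vector, for each $i$. In an orthogonal copy of $\R^J$ with standard basis $f_1,\dots,f_J$, let
$$
{\cal B}=\{0\}\cup\{2^{-j}f_j:1\le j\le J\}.
$$
For a finite set $S$ and $\eta>0$, let $X_\eta(S)$ be the design with columns $(1,\eta v)$, $v\in S$.

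\begin{lemma}\label{lem:design}
\begin{enumerate}
\item[(a)] $\rho({\cal B})\le C$ for all $J$.
\item[(b)] For fixed $q,z_0,N$ and $D\to\infty$, $\rho({\cal A}\cup{\cal B})\le(1+o(1))L/(1-q^2)$, uniformly in $J$.
\item[(c)] For any finite $S$ and all sufficiently small $\eta$, $R_1(X_\eta(S))\le\rho(S)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
To bound $\rho(S)$ it suffices to bound, uniformly in $t$, the maximal risk of some estimator over $\sqrt t\,S$ at unit noise.

(a) Put $b_j=\sqrt t\,2^{-j}$ and estimate the $j$-th coordinate by $b_j\I\{y_j>b_j/2\}$. The risk is $\sum_jb_j^2P(\epsilon_1>b_j/2)$. It is bounded uniformly in $t$ and $J$ because the $b_j$ form a geometric sequence with ratio $1/2$.

(b) Fix $0<\kappa<1$. In $\sqrt t{\cal A}$ the $i$-th block has norm $b_i=z_i\sqrt{tL}$. Estimate by zero all blocks with $b_i\le(1+\kappa)\sqrt L$. Their total loss is at most $(1+\kappa)^2L/(1-q^2)$.

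In any other block, estimate the position and sign of the nonzero entry by those of the observation of largest absolute value. Suppose, by symmetry, that the true entry is the first one and is positive. An error requires $\max_{j\ne1}|\epsilon_j|-\epsilon_1\ge b_i$. The left side is a $\sqrt2$-Lipschitz function of $\epsilon$ with mean at most $\sqrt L$. By Gaussian concentration, the risk in this block is at most $4b_i^2\exp\{-(b_i-\sqrt L)^2/4\}$. This tends to zero uniformly over $b_i>(1+\kappa)\sqrt L$.

Thus $\rho({\cal A})\le(1+\kappa)^2L/(1-q^2)+o(1)$. Applying (\ref{eq:mix}) with a binary label and $s=(1-\kappa)t$ gives
$$
\rho({\cal A}\cup{\cal B})\le\frac{\max\{\rho({\cal A}),\rho({\cal B})\}}{1-\kappa}+\frac{2\ln2}\kappa .
$$
As $\kappa$ is arbitrary, (b) follows.

(c) A simple $U\in\Theta_1$ can be written as $U=A(1,\eta v)$, with a simple scalar $A$ and a random $v\in S$. Write $U+\epsilon=(y_0,y')$. The first coordinate is estimated by $y_0$ with risk $1$. Given $y_0$, the vector $\eta Av$ is simple and is observed in independent noise. Compare it with $\eta y_0v$, which lies in the set $\eta y_0S$. Applying Lemma \ref{lem:pert} conditionally on $y_0$ and averaging, we get
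$$
m_U(1)\le1+\delta^{-2}\eta^2\max_{v\in S}\|v\|^2+\psi(\delta)\rho(S).
$$
Choose $\delta$ and then $\eta$ small, and use Lemma \ref{lem:minimax}.
\end{proof}

We now prove the theorem. Take $z_0=4q$. Then
$$
\sum_{i\ge0}(2z_i-z_i^2)=\frac{8q}{1+q}>0,\qquad(1-q^2)\sum_{i\ge0}z_i^2=16q^2 .
$$
Fix $q$ close to $1$ and then $N$ large, so that
\begin{equation}\label{eq:choice}
\sum_{i<N}(2z_i-z_i^2)>0,\qquad(1-q^2)\sum_{i<N}z_i^2>c .
\end{equation}
Let $X=X_\eta({\cal A}\cup{\cal B})$ and $\mu=(1/\eta,0)\in\Theta_1$. Write $\epsilon=(\epsilon_0,\epsilon')$. We consider the possible sizes in turn.

\medskip\noindent{\sc Case 1.} $k=0$. The loss is $\eta^{-2}$.

\medskip\noindent{\sc Case 2.} $k=1$. As $\eta\to0$, the projection of $y$ onto the column $(1,\eta v)$ equals $\mu+(\epsilon_0,v)+o(1)$. Its residual sum of squares tends to $\|\epsilon'-v\|^2$. So $\hat\mu_1-\mu\to(\epsilon_0,\hat v)$ almost surely, where $\hat v$ is the almost surely unique maximizer of $2\ip{\epsilon'}{v}-\|v\|^2$ over ${\cal A}\cup{\cal B}$.

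As $D\to\infty$, the maximum over ${\cal A}$ is $L\{\sum_{i<N}(2z_i-z_i^2)+o_P(1)\}$, which tends to infinity by (\ref{eq:choice}). The maximum over ${\cal B}$ is at most $2\sum_j2^{-j}|\ip{\epsilon'}{f_j}|$, whose mean is bounded uniformly in $J$. Hence, with probability tending to one uniformly in $J$, we have $\hat v\in{\cal A}$ and $\|\hat v\|^2=L\sum_{i<N}z_i^2$.

\medskip\noindent{\sc Case 3.} $k\ge2$. Let $Z_k$ be the sum of the $\min(k,J)$ largest of the numbers $\ip{\epsilon'}{f_j}^2$. Let $Q$ be the sum of squares of the other $1+ND$ noise coordinates. The column $(1,0)$, together with at most $k-1$ suitable columns from ${\cal B}$, gives a residual sum of squares at most $\|\epsilon\|^2-Z_{k-1}$. At most $k$ of the last $J$ coordinates of $\hat\mu_k-\mu$ are nonzero, and $Z_k\le2Z_{k-1}$. Therefore
$$
Z_{k-1}\le\|\epsilon\|^2-\|y-\hat\mu_k\|^2\le2\ip{\epsilon}{\hat\mu_k-\mu}\le2\|\hat\mu_k-\mu\|\sqrt{Q+2Z_{k-1}} .
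$$
Since $Z_{k-1}\ge Z_1$, it follows that
$$
\min_{k\ge2}\|\hat\mu_k-\mu\|^2\ge\frac{Z_1^2}{4(Q+2Z_1)} .
$$
The right side does not depend on $\eta$ and tends to infinity in probability as $J\to\infty$.

\medskip
Choose $D$ large, then $J$ large, then $\eta$ small. The three cases and Lemma \ref{lem:design} give
$$
E\min_k\|\hat\mu_k-\mu\|^2\ge(1-o(1))L\sum_{i<N}z_i^2,\qquad R_1\le(1+o(1))\frac L{1-q^2}.
$$
By (\ref{eq:choice}), the ratio of the two left sides eventually exceeds $c$. The first of them is at most $16R_1$ by (\ref{eq:bss}), so $R_1\to\infty$ with $D$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:sharp}}

Let ${\cal J}$ be the finite set of pairs $j=(k,\delta)$ with $0\le k\le r$ and $\delta\in\{l/\lceil T_k\rceil:1\le l\le\lceil T_k\rceil\}$. For a universal $C_1$ to be chosen, put
$$
b(\mu)=\min_{(k,\delta)\in{\cal J}}\left\{\delta^{-2}d_k^2(\mu)+\psi(\delta)R_k+C_1\sqrt{T_k\ln T_k}\right\}.
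$$
Rounding an arbitrary $\delta$ up to the grid does not increase $\delta^{-2}$. By (\ref{eq:psi}), it increases $\psi(\delta)R_k$ by at most
$$
R_k\sum_{l\ge1}\frac{4\min(1,l/T_k)}{l(l+2)}\le C\ln T_k\le C\sqrt{T_k\ln T_k}.
$$
So it suffices to find an estimator with risk at most $b$. By Lemma \ref{lem:minimax}, we need only show that $m_U(1)\le Eb(U)$ for every simple $U$.

Let $K\in{\cal J}$ attain the minimum in $b(U)$. Put $p_j=P(K=j)$, discard the labels with $p_j=0$, and let $m_j$ be the Bayes risk curve of $U$ given $K=j$. Lemma \ref{lem:pert}, with $V$ a nearest point of $\Theta_k$ to $U$, gives for $j=(k,\delta)$
\begin{equation}\label{eq:mj}
m_j(t)\le\delta^{-2}E\{d_k^2(U)\mid K=j\}+\psi(\delta)R_k/t .
\end{equation}

We reveal $K$ in stages, so that labels with large $R_k$ suffer only a small increase in the noise. Put $\lambda_k=\sqrt{T_k/\ln T_k}>1$. To $j=(k,\delta)$ assign the level $i(j)\ge2$ defined by $2\lambda_k\le2^{i(j)}<4\lambda_k$. Let $t_i=1-2^{-i}$ and $q_i=P(i(K)\le i)$. Let $Q_i(t)$ be $q_i$ times the Bayes risk curve of $U$ given $i(K)\le i$, with $Q_i=0$ if $q_i=0$. In particular $Q_1=0$.

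Condition on $i(K)\le i$, and consider the label that equals $K$ when $i(K)=i$ and takes one common value otherwise. Its conditional entropy, multiplied by $q_i$, is
$$
\sum_{i(j)=i}p_j\ln\frac{q_i}{p_j}+q_{i-1}\ln\frac{q_i}{q_{i-1}}\le\sum_{i(j)=i}p_j\ln\frac e{p_j},
$$
because $q_{i-1}\ln(q_i/q_{i-1})\le q_i-q_{i-1}$. Since $t_i-t_{i-1}=2^{-i}$, (\ref{eq:mix}) yields
$$
Q_i(t_i)\le Q_{i-1}(t_{i-1})+\sum_{i(j)=i}p_j\left\{m_j(t_{i-1})+2^{i+1}\ln(e/p_j)\right\}.
$$
At the largest level $i$ we have $m_U(1)\le Q_i(t_i)$. Summing over the levels gives
\begin{equation}\label{eq:peel}
m_U(1)\le\sum_jp_j\left\{m_j(t_{i(j)-1})+2^{i(j)+1}\ln(e/p_j)\right\}.
\end{equation}

For $j=(k,\delta)$ we have
$$
1/t_{i(j)-1}\le1+2/\lambda_k,\qquad2^{i(j)+1}\le8\lambda_k,\qquad p_j\ln(e/p_j)\le4p_j\ln T_k+T_k^{-4}.
$$
The last bound is the inequality $p\ln(w/p)\le w-p$ with $w=T_k^{-4}$. Insert these bounds and (\ref{eq:mj}) into (\ref{eq:peel}), and use $\psi\le4$:
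$$
m_U(1)\le\sum_{j=(k,\delta)}p_j\left[\delta^{-2}E\{d_k^2(U)\mid K=j\}+\psi(\delta)R_k+40\sqrt{T_k\ln T_k}\right]+8\sum_{k=0}^r\lceil T_k\rceil\lambda_kT_k^{-4}.
$$
As $T_k\ge k+2$, the last sum is at most $C\sum_{k\ge0}(k+2)^{-5/2}\le C$. Since $T_k\ln T_k>1$, we conclude that $m_U(1)\le Eb(U)$ for a sufficiently large universal $C_1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:psi}}

We may assume $c>0$. Use the design $X_\eta({\cal A}\cup{\cal B})$ with $z_0=1+\delta$ and $J=1$. It has full row rank, so every $\mu\in\R^n$ is of the form $X\beta$.

Let $\varphi$ be as in (\ref{eq:phi}). The function $\varphi(z)/z$ is bounded and continuous on $(0,z_0]$. Hence, as $q\to1$,
$$
(1-q^2)\sum_{i\ge0}\varphi(z_i)=(1+q)\sum_{i\ge0}(z_i-z_{i+1})\frac{\varphi(z_i)}{z_i}\longrightarrow2\int_0^{z_0}\frac{\varphi(z)}z\,dz=\psi(\delta).
$$
We can therefore fix $q$, $N$ and numbers $x_i\in(0,1)$, close to the maximizers in (\ref{eq:phi}), such that
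\begin{equation}\label{eq:choice2}
(1-q^2)\sum_{i<N}\left\{x_i^2-\delta^{-2}(x_i-z_i)^2\right\}>c .
\end{equation}
Consider the prior $\mu=(1/\eta,U,0)$, where the $i$-th block of $U$ is $x_i\sqrt L\,e_{j_i}$ and the $j_i$ are independent and uniform on $\{1,\dots,D\}$. Replacing each $x_i$ by $z_i$ gives a point of $\Theta_1$, so
$$
d_1^2(\mu)\le L\sum_{i<N}(x_i-z_i)^2 .
$$

The Bayes risk is found by the classical single spike argument (cf.\ Donoho {\em et al.}, 1992). In a block with amplitude $b=x_i\sqrt L$ it equals $b^2(1-E\Pi)$, where $\Pi$ is the posterior probability of the true position. If that position is the first one, then
$$
\Pi=\frac{e^{b^2+b\epsilon_1}}{e^{b^2+b\epsilon_1}+\sum_{j\ge2}e^{b\epsilon_j}}\le\frac{e^{b\epsilon_1}}{\#\{j\ge2:\epsilon_j>b\}} .
$$
The denominator on the right is binomial with mean $D^{1-x_i^2+o(1)}$, and the numerator is $\exp\{O_P(\sqrt{\ln D})\}$. Since $x_i<1$, $\Pi\to0$ in probability as $D\to\infty$. The total Bayes risk is thus $(1-o(1))L\sum_{i<N}x_i^2$.

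Consequently, for every estimator, some $\mu$ in the support of the prior satisfies
$$
E\|\tilde\mu-\mu\|^2-\delta^{-2}d_1^2(\mu)\ge L\Big[\sum_{i<N}\{x_i^2-\delta^{-2}(x_i-z_i)^2\}-o(1)\Big].
$$
By (\ref{eq:choice2}) and Lemma \ref{lem:design}, the right side exceeds $cR_1$ when $D$ is large and $\eta$ is small. It also tends to infinity with $D$. Applying this to the estimator of Theorem \ref{th:sharp} shows that $R_1\to\infty$. \hfill$\Box$

\end{document}
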